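\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\csing}{c\text{-}\mathrm{sing}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Ha}{\mathcal H^{N-1}}

\title[The perimeter density of a minimizing cluster]{A short proof of the lower bound for the perimeter density of a minimizing cluster in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hirsch and Marini: a cone-like minimizing cluster with at least three chambers has perimeter density at least $3/2$, and only $Y\times\R^{N-2}$ attains this value. The proof uses the monotonicity formula and basic facts on sets of finite perimeter. It needs no regularity theory, no maximum principle and no induction on the dimension.
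\end{abstract}

\maketitle

\section{Introduction}

This note concerns the points at which three or more chambers of a perimeter minimizing cluster come together. Following \cite{HM} we call them \emph{$c$-singular}; the definitions are collected in Section \ref{sec.prel}.

The existence and partial regularity of isoperimetric clusters go back to Almgren \cite{Al}, see also \cite{Ma}. Near a $c$-singular point such a cluster is modelled on a cone-like minimizing cluster with at least three chambers. In the plane the only model is $Y$, formed by three half-lines at angles of $120$ degrees. In $\R^3$ Taylor \cite{Ta} found exactly two, $Y\times\R$ and the tetrahedral cone, and minimal surfaces close to cylinders over these cones are described in \cite{Si2,CES}. Hirsch and Marini obtained the following bound, which holds in every dimension and does not depend on a list of the models.

\begin{thm}[{\cite[Theorem 1.1]{HM}}]\label{thm.main}
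If $\E$ is a cone-like minimizing cluster in $\R^N$, $N\ge2$, and at least three of its chambers have positive measure, then
\[
\Theta_0(\E)\ge\frac32 .
\]
\end{thm}

They also proved that equality forces $\E=Y\times\R^{N-2}$. We recover this in Corollary \ref{cor.rigid}.

The proof in \cite{HM} is an induction on $N$. Its main step is to find a $c$-singular point on the unit sphere, by showing that the link of the cone is connected. This requires a local form of Frankel's theorem \cite{Fr}, a half-space theorem for minimizing cones, and the small excess regularity theorem for clusters. A Frankel-type argument is also used in \cite{HS}, for stationary varifolds of density less than $2$. We are not aware of a different proof of Theorem \ref{thm.main}.

We replace connectedness by a count of area, and the induction by one extremal choice:
\begin{itemize}
\item[i)] if the $c$-singular points lie in a subspace of codimension three, then every interface is stationary \emph{on its own}. There are at least two interfaces and each contributes at least $1$, so the density at infinity is at least $2$;
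\item[ii)] the least possible density at a $c$-singular point is attained by a cluster which is a cone about \emph{each} of its $c$-singular points. Either i) applies to this cluster, or its boundary consists of at least three half-hyperplanes, each contributing $1/2$.
\end{itemize}
Item i) is proved in Section \ref{sec.stat} and item ii) in Section \ref{sec.proof}.

The individual tools are classical. Item ii) is a form of Federer's dimension reduction \cite{Fe,Wh}, which is also used in \cite{HM} and, for another density bound, in \cite{IW}. Splitting a stationary varifold into stationary pieces across a small set is a standard device, compare \cite{Il}. Our contribution is to notice that i) can take the place of the connectedness theorem. We do not reprove that theorem, which \cite{HM} also uses to study the convergence of $c$-singular sets.

\section{Preliminaries and notation}\label{sec.prel}

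The integers $N\ge2$ and $m\ge2$ are fixed throughout. We write $B_r=B_r(0)$, and $\omega_k$ for the volume of the unit ball of $\R^k$.

A \emph{cluster} is a partition $\E=\{\E(i)\}_{i=0}^m$ of $\R^N$, up to null sets, into sets of locally finite perimeter, its \emph{chambers}. The exterior chamber is included, and chambers may be null. The \emph{interfaces} are the sets $\E(i,j)=\partial^*\E(i)\cap\partial^*\E(j)$, $i\ne j$, and $\partial^*\E$ is their union. Up to $\Ha$-null sets, distinct interfaces are disjoint and $\partial^*\E(i)=\bigcup_{j\neq i}\E(i,j)$, see \cite[Proposition 29.4]{Ma}. The perimeter of $\E$ in $A$ is
\[
P(\E;A)=\Ha(\partial^*\E\cap A)=\frac12\sum_{i=0}^mP(\E(i);A).
\]
The cluster $\E$ is \emph{minimizing} if $P(\E;B)\le P(\F;B)$ for every ball $B$ and every cluster $\F$ with $\E(i)\Delta\F(i)\subset\subset B$ for all $i$. It is \emph{cone-like} if all its chambers are cones with vertex $0$.

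We say that a chamber is \emph{present} at $x$ if it has positive measure in every ball centred at $x$. We denote by $\csing(\E)$ the set of points at which at least three chambers are present.

\subsection{Monotonicity}
Let $M\subset\R^N$ be an $(N-1)$-rectifiable set of locally finite $\Ha$-measure, with unit normal $\nu$, and put
\[
\Theta(M,x,r)=\frac{\Ha(M\cap B_r(x))}{\omega_{N-1}r^{N-1}} .
\]
The set $M$ is \emph{stationary} if $\int_M\Div_MX\,d\Ha=0$ for all $X\in C_c^\infty(\R^N;\R^N)$. In this case the monotonicity formula \cite[\S17]{Si1} says that, for $0<s<r$,
\[
\Theta(M,x,r)-\Theta(M,x,s)=\frac1{\omega_{N-1}}\int_{M\cap B_r(x)\setminus B_s(x)}\frac{((y-x)\cdot\nu(y))^2}{|y-x|^{N+1}}\,d\Ha(y).
\]
So $\Theta(M,x,r)$ has a finite limit $\Theta_x(M)$ as $r\to0$, and a limit $\Theta_\infty(M)\in[0,\infty]$ as $r\to\infty$. The latter does not depend on $x$, since $B_r(x)\subset B_{r+|x-x'|}(x')$. We use three immediate consequences:
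\begin{itemize}
\item[(M1)] $\Theta_x(M)\le\Theta(M,x,r)\le\Theta_\infty(M)$ for all $x$ and $r$;
\item[(M2)] if $\Theta_x(M)=\Theta_\infty(M)$, then $(y-x)\cdot\nu(y)=0$ for $\Ha$-a.e.\ $y\in M$;
\item[(M3)] if $\Ha(M)>0$, then $\Theta_\infty(M)\ge1$, because a rectifiable set has density $1$ at almost all of its points.
\end{itemize}
If $\E$ is minimizing, then $\partial^*\E$ is stationary by the first variation formula for the perimeter \cite[Theorem 17.5]{Ma}. We write $\Theta_x(\E)$ and $\Theta_\infty(\E)$ for its densities.

\subsection{Limits of minimizing clusters}
The next lemma is well known; part (a) is a version of the infiltration lemma \cite{Le}, \cite[Chapter 30]{Ma}. We include the short proof.

\begin{lem}\label{lem.basic}
{\rm(a)} If $\E$ is minimizing and $\E(i)$ is present at $0$, then
\[
|\E(i)\cap B_r|\ge\omega_N\Big(\frac r{m+1}\Big)^N\qquad\text{for all }r>0.
\]
{\rm(b)} Let $\E_k$ be minimizing clusters with $0\in\csing(\E_k)$, converging in $L^1_{\rm loc}$ to a cluster $\K$. Then $\K$ is minimizing and $0\in\csing(\K)$.
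\end{lem}

\begin{proof}
Let $\E$ be minimizing and let $\F$ be any cluster. Compare $\E$ with the cluster equal to $\F$ inside $B_r$ and to $\E$ outside. The cut-and-paste formula \cite[Theorem 16.16]{Ma} gives, for a.e.\ $r>0$,
\begin{equation}\label{eq.glue}
P(\E;B_r)\le P(\F;B_r)+\frac12\sum_{h=0}^m\Ha\big((\E(h)\Delta\F(h))\cap\partial B_r\big).
\end{equation}

(a) Let $v(r)=|\E(i)\cap B_r|>0$. For $j\neq i$, let $\F$ be obtained by merging $\E(i)$ into $\E(j)$. This deletes the interface $\E(i,j)$, so \eqref{eq.glue} reads $\Ha(\E(i,j)\cap B_r)\le v'(r)$. We sum over $j$ and use the isoperimetric inequality to get, for a.e.\ $r$,
\[
N\omega_N^{1/N}v(r)^{1-1/N}\le P(\E(i)\cap B_r)=P(\E(i);B_r)+v'(r)\le(m+1)v'(r).
\]
Thus $(v^{1/N})'\ge\omega_N^{1/N}/(m+1)$, and we integrate.

(b) Along a subsequence the same three chambers are present at $0$. The bound in (a) passes to the limit, so $0\in\csing(\K)$. Now let $\F$ agree with $\K$ outside a compact subset of $B_R$, and apply \eqref{eq.glue} to $\E_k$ and $\F$. The integral of the last term over $r\in(R,R+1)$ tends to $0$. By Fatou's lemma, this term has lower limit $0$ for a.e.\ such $r$. Lower semicontinuity of the perimeter then gives $P(\K;B_r)\le P(\F;B_r)$, and hence $P(\K;B_R)\le P(\F;B_R)$. The same argument applies to balls with any centre.
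\end{proof}

\section{Stationarity of the interfaces}\label{sec.stat}

This section contains the observation that replaces the connectedness of the link.

\begin{lem}\label{lem.two}
Let $\E$ be a minimizing cluster with at least three chambers of positive measure. If $\csing(\E)$ is contained in a linear subspace $L$ of dimension $d\le N-3$, then $\Theta_\infty(\E)\ge2$.
\end{lem}

\begin{proof}
We may assume $\Theta_\infty(\E)<\infty$. We claim that every interface $M=\E(i,j)$ is stationary.

Each point outside $L$ lies in a ball $B$ in which at most two chambers have positive measure. Then $M\cap B$ is either empty or equal to $\partial^*\E\cap B$. Since $\partial^*\E$ is stationary, a partition of unity shows that $\int_M\Div_MX\,d\Ha=0$ whenever $\spt X$ is compact and does not meet $L$.

Now let $X\in C^\infty_c(\R^N;\R^N)$ be arbitrary and let $0<\varepsilon<1$. Take a smooth function $\eta$ with values in $[0,1]$, equal to $1$ near $L$, vanishing outside $L_\varepsilon=\{\dist(\cdot,L)<\varepsilon\}$, and with $|\nabla\eta|\le2/\varepsilon$. The set $L_\varepsilon\cap\spt X$ is covered by $C\varepsilon^{-d}$ balls of radius $\varepsilon$. By (M1) for $\partial^*\E$, the measure of $M$ in each of them is at most $C\varepsilon^{N-1}$. Here $C$ denotes constants independent of $\varepsilon$. The previous paragraph applies to $(1-\eta)X$, so
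\[
\Big|\int_M\Div_MX\,d\Ha\Big|=\Big|\int_M\Div_M(\eta X)\,d\Ha\Big|\le C\varepsilon^{-1}\varepsilon^{-d}\varepsilon^{N-1}\le C\varepsilon .
\]
Letting $\varepsilon\to0$ proves the claim.

Each of three chambers of positive measure has a non-constant characteristic function. It therefore has positive perimeter, and borders an interface of positive measure. An interface borders only two chambers, so there are two distinct interfaces $M_1$, $M_2$ of positive measure. They are stationary and disjoint up to a null set, and (M3) gives
\[
\Theta_\infty(\E)\ge\Theta_\infty(M_1)+\Theta_\infty(M_2)\ge2.\qedhere
\]
\end{proof}

\section{Proof of the density bound}\label{sec.proof}

We first treat clusters whose density is maximal at every $c$-singular point.

\begin{pro}\label{pro.extremal}
Let $\K$ be a minimizing cluster such that $0\in\csing(\K)$ and $\Theta_x(\K)=\Theta_\infty(\K)$ for all $x\in\csing(\K)$. Then either $\Theta_\infty(\K)\ge2$, or $\Theta_\infty(\K)=3/2$ and $\partial^*\K$ is a rotation of $Y\times\R^{N-2}$, up to a null set.
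\end{pro}

\begin{proof}
Let $L$ be the linear span of $\csing(\K)$. If $\dim L\le N-3$, Lemma \ref{lem.two} applies. Otherwise choose orthogonal coordinates $y=(y',y'')\in\R^2\times\R^{N-2}$ such that $\{y'=0\}\subset L$.

For $x\in\csing(\K)$, we apply (M2) at $0$ and at $x$ and subtract. This gives $y\cdot\nu(y)=0$ and $x\cdot\nu(y)=0$ for a.e.\ $y\in\partial^*\K$. Hence $\nu$ is orthogonal to $L$, and also to $(y',0)$. For each chamber, the distributional derivatives of $\mathbf 1_{\K(i)}$ in the variables $y''$ and $|y'|$ therefore vanish, so $\mathbf 1_{\K(i)}$ is a function of the polar angle of $y'$ alone. This function has bounded variation and takes only the values $0$ and $1$, so it has finitely many jumps.

It follows that $\partial^*\K$ consists, up to a null set, of $q$ half-hyperplanes with edge $\{y'=0\}$, and that $\Theta_\infty(\K)=q/2$. Since three chambers have positive measure, $q\ge3$. If $q\ge4$, then $\Theta_\infty(\K)\ge2$. If $q=3$, stationarity and the divergence theorem show that the three unit conormals along the edge add up to zero, so they form angles of $120$ degrees.
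\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Set
\[
\theta=\inf\big\{\Theta_x(\F)\,:\,\F\text{ is a minimizing cluster and }x\in\csing(\F)\big\}.
\]
A cone of positive measure is present at its vertex, so $0\in\csing(\E)$ and $\theta\le\Theta_0(\E)<\infty$. It suffices to prove that $\theta\ge3/2$.

Choose minimizing clusters $\F_k$, each with a $c$-singular point of density less than $\theta+1/k$. After translating this point to the origin and dilating, we have $\Theta(\partial^*\F_k,0,k)<\theta+1/k$. By monotonicity,
\[
P(\F_k;B_r)\le\Big(\theta+\frac1k\Big)\omega_{N-1}r^{N-1}\qquad\text{for }r\le k .
\]
By compactness for sets of locally bounded perimeter, a subsequence converges in $L^1_{\rm loc}$ to a cluster $\K$. Lemma \ref{lem.basic} shows that $\K$ is minimizing and $0\in\csing(\K)$, and lower semicontinuity gives $\Theta_\infty(\K)\le\theta$. For every $x\in\csing(\K)$, the definition of $\theta$ and (M1) now yield
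\[
\theta\le\Theta_x(\K)\le\Theta_\infty(\K)\le\theta .
\]
So Proposition \ref{pro.extremal} applies to $\K$, and $\theta=\Theta_\infty(\K)\ge3/2$.
\end{proof}

\section{Consequences}\label{sec.consequences}

The case of equality needs no further work.

\begin{cor}[{\cite[Corollary 5.1]{HM}}]\label{cor.rigid}
If $\E$ is as in Theorem \ref{thm.main} and $\Theta_0(\E)=3/2$, then up to a rotation and null sets $\E$ consists of the three wedges bounded by $Y\times\R^{N-2}$.
\end{cor}

\begin{proof}
Since $\E$ is cone-like, $0\in\csing(\E)$ and $\Theta_\infty(\E)=3/2$. The inequality $\theta\ge3/2$ proved above and (M1) give $\Theta_x(\E)=\Theta_\infty(\E)$ for every $x\in\csing(\E)$. We conclude by Proposition \ref{pro.extremal}.
\end{proof}

\end{document}
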